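\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\girth}{\mathrm{girth}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{On the satisfiability threshold\\ of random quantum $4$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider quantum $4$-SAT with generic rank-one projectors on a random $t$-regular hypergraph. For $t\le 4$ a satisfying product state is known to exist. We prove that for $t\ge5$ the instance is unsatisfiable with high probability, even after a small linear number of clauses are deleted. This determines the threshold of the regular ensemble, and shows that it has no phase in which all solutions are entangled. For independently drawn clauses, we lower the upper bound on the critical density from about $3.4$ to $4/3$. We also show that Hall's condition asymptotically decides generic satisfiability on every hypergraph of large girth and degree at most four.

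The proof rests on a degeneration that eliminates any qubit of degree at most four at the price of a single clause.
\end{abstract}

\section{Introduction and main results}

Quantum $k$-SAT, introduced by Bravyi \cite{Bravyi}, asks whether $n$ qubits have a state annihilated by $m$ given rank-one projectors, each acting on $k$ of the qubits. Laumann, Moessner, Scardicchio and Sondhi \cite{LMSS} proposed a random version, with generic projectors placed on a random hypergraph, and asked at which density it stops being satisfiable. For classical formulas the corresponding threshold is now known for every $k$ \cite{DSS,AV}. The quantum threshold is much less well understood.

Two mechanisms are known to produce solutions. If the clauses can be matched to distinct qubits, there is a solution in product form, and for generic projectors this condition is also necessary for such a solution \cite{LLMSS,LMRV}. The quantum local lemma \cite{AKS,SMLM} produces solutions up to densities of order $2^k/k^2$, which for large $k$ lie far beyond the matching threshold. For large $k$ there is therefore an \emph{entangled phase}, in which solutions exist but none is a product state. Whether this phase occurs for small $k$ was raised in \cite{LLMSS}, where $k=3$ and $k=4$ were studied numerically; see also \cite{MHSML}.

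The obstacle has been the weakness of the unsatisfiability bounds. Bravyi, Moore and Russell \cite{BMR} obtained bounds of order $2^k$ by partitioning the hypergraph into gadgets. Ravelomanana \cite{Rav} recently improved this to
\[
\alpha_\star(k)=\int_0^1\frac{ds}{-\log_2(1-2^{-ks})}\,.
\]
For $k=4$ and independent clauses, this leaves a window between the matching threshold, approximately $0.9768$ \cite{DGMMPR}, and $\alpha_\star(4)\approx3.4$. For $t$-regular hypergraphs, the ensemble considered in \cite{AKS,SMLM}, a matching exists when $t\le4$. The general bound $2^n(15/16)^m$ on the dimension of the solution space \cite{LMSS} excludes solutions only for $t\ge43$.

In this paper we settle the regular ensemble for $k=4$: it is satisfiable exactly when $t\le4$. In particular it has no entangled phase. For independent clauses we prove unsatisfiability at every density $\alpha\ge4/3$. We do not determine the threshold of that second ensemble, and our inequality gives no information on $k$-uniform instances with $k\ge5$.

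Both results follow from a deterministic inequality for hypergraphs of large girth with arbitrary clause sizes. When all degrees are at most four, we obtain an asymptotically exact combinatorial description of generic satisfiability.

The earlier bounds follow the dimension of the solution space as clauses are added. This is hard to do accurately near the matching threshold, where that dimension can still be exponentially large. We instead remove qubits one at a time and follow the excess of clauses over qubits. The natural way to remove a qubit is to make its clauses classical and split on its value. However, this satisfies half of those clauses, and so destroys the excess. We let the clauses become classical only in a limit. Two clauses that are satisfied in the limit then leave one new clause behind. For a qubit of degree at most four, the excess survives in both branches.

Specializing generic data and splitting into two smaller problems is the Horace method of algebraic geometry \cite{Hir}. Keeping first-order information in the limit is in the spirit of its differential version \cite{AH}. Specialization of projectors is used in \cite{LMSS,BMR}, and a splitting of the solution space along one qubit is used in \cite{Rav}. The new clause is an analogue of a resolvent, and for clauses of size two it is an instance of Bravyi's inference rule \cite{Bravyi}. Instances of degree two were analyzed in \cite{ABGS}.

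\section{Random quantum $4$-SAT}

\begin{definition}
A \emph{hypergraph} $H$ consists of a finite set $V$ of qubits and a finite set $E$ of clauses, each clause $a$ having a support $\partial a\subseteq V$. Supports may be empty or repeated. We write $n=|V|$ and $m=|E|$. The \emph{size} of $a$ is $|\partial a|$, and the \emph{degree} $t_i$ of a qubit $i$ is the number of clauses containing it.

An \emph{instance} on $H$ assigns to each clause $a$ a linear form $\varphi_a$ on $(\C^2)^{\otimes\partial a}$. A \emph{solution} is a vector $\psi\in(\C^2)^{\otimes V}$ with $(\varphi_a\otimes\mathrm{id})\psi=0$ for all $a$. An empty tensor product is $\C$.

We call $H$ \emph{satisfiable} if every instance on $H$ has a nonzero solution, and \emph{unsatisfiable} otherwise. We denote by $\tau(H)$ the least number of clauses whose deletion makes $H$ satisfiable.
\end{definition}

\begin{remark}
The instances without a nonzero solution form a Zariski open set. Hence, if the projectors are independent and Haar distributed, a nonzero solution exists with probability one when $H$ is satisfiable, and with probability zero otherwise \cite{LMSS}.
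\end{remark}

\begin{definition}
When $4$ divides $tn$, let $R(n,t)$ be a uniformly random simple $4$-uniform hypergraph on $n$ qubits with all degrees equal to $t$. Let $G(n,\alpha)$ consist of $\lfloor\alpha n\rfloor$ clauses whose supports are independent uniform $4$-subsets of $n$ qubits.
\end{definition}

Our main result locates the threshold of the regular ensemble.

\begin{thm}\label{regular}
If $t\le4$, every instance on $R(n,t)$ has a nonzero solution in product form. If $t\ge5$, then for every $\e>0$,
\[
\lim_{n\to\infty}\mathbb P\Big\{\tau(R(n,t))\ge\Big(\frac{t-4}{20}-\e\Big)n\Big\}=1 .
\]
In particular, $R(n,t)$ is unsatisfiable with high probability for every $t\ge5$.
\end{thm}

\begin{thm}\label{indep}
There is $c>0$ such that, for every $\alpha\ge4/3$,
\[
\lim_{n\to\infty}\mathbb P\{\tau(G(n,\alpha))\ge cn\}=1 .
\]
\end{thm}

Both theorems are proved in Section \ref{proofrandom}. The induction behind them uses a special class of instances.

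\begin{definition}
A \emph{product instance} is one with $\varphi_a=\bigotimes_{j\in\partial a}\ell_{a,j}$, where the $\ell_{a,j}$ are linear forms on $\C^2$. For an empty support this means $\varphi_a=1$. We call $H$ \emph{refutable} if some product instance on $H$ has no nonzero solution.
\end{definition}

Only the forms are required to factorize here; solutions may be arbitrarily entangled. A refutable hypergraph is unsatisfiable, and a hypergraph with an empty clause is refutable. Adding clauses or isolated qubits preserves refutability.

\begin{definition}\label{branch}
Let $i$ be a qubit of degree at most four, such that any two clauses containing $i$ have no other qubit in common. Divide these clauses into groups $G_0$ and $G_1$, each with at most two members. For $s\in\{0,1\}$, the \emph{branch} $H_s$ has qubit set $V\setminus\{i\}$ and the following clauses:
\begin{itemize}
\item all clauses of $H$ that do not contain $i$;
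\item each $a\in G_s$, with its support restricted to $\partial a\setminus\{i\}$;
\item if $G_{1-s}$ has two members $a,b$, one \emph{merged} clause with support $(\partial a\cup\partial b)\setminus\{i\}$.
\end{itemize}
\end{definition}

Each branch has one qubit fewer than $H$ and at most one clause fewer, and no degree increases. The key step is the following lemma, proved in Section \ref{proofbranch}.

\begin{lemma}\label{elim}
If both branches $H_0$ and $H_1$ are refutable, then $H$ is refutable.
\end{lemma}

To apply the lemma repeatedly we must prevent clauses from overlapping. A \emph{cycle of length} $\ell\ge2$ is a cycle of the bipartite incidence graph that passes through $\ell$ clauses. The \emph{girth} is the least length of a cycle, and is infinite if there is none. Thus $\girth(H)>2$ means that any two clauses share at most one qubit.

The next theorem, proved in Section \ref{prooffive}, is the deterministic counterpart of Theorem \ref{regular}.

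\begin{thm}\label{five}
Let $\Delta\ge5$. Suppose that $H$ has at least one qubit, that all its clauses have size at most four, and that all its degrees lie between $5$ and $\Delta$. If $\girth(H)>42\Delta^3$, then $H$ is refutable.
\end{thm}

\section{A general family of interaction hypergraphs}

Merging creates clauses of arbitrary size, so we now drop all restrictions on sizes. Define a nondecreasing function $f$, and a total $F(H)$, by
\[
f(t)=\begin{cases}0,&t=0,\\ 1,&1\le t\le4,\\ (t+1)/5,&t\ge5,\end{cases}
\qquad\qquad F(H)=\sum_{i\in V}f(t_i).
\]
The next result says that, at large girth, a qubit of degree $t$ can accommodate at most about $f(t)$ clauses.

\begin{thm}\label{general}
Let $\Delta\ge5$ and $K\ge2$ be integers. If all degrees of $H$ are at most $\Delta$ and $\girth(H)>42\Delta^3K$, then
\[
\tau(H)\ \ge\ \Big(1-\frac1K\Big)m-F(H).
\]
\end{thm}

In degree at most four there is a matching upper bound. For $S\subseteq E$, let $\partial S=\bigcup_{a\in S}\partial a$, and let
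\[
\delta(H)=\max_{S\subseteq E}\big(|S|-|\partial S|\big)
\]
be the Hall deficiency. By the defect form of Hall's theorem, $\delta(H)$ is the number of clauses left over by a maximum matching of clauses to qubits.

\begin{thm}\label{hall}
Let $K\ge2$ be an integer. If all degrees of $H$ are at most four and $\girth(H)>2K$, then
\[
\delta(H)-\frac mK\ \le\ \tau(H)\ \le\ \delta(H).
\]
\end{thm}

Thus, in degree at most four, entangled states satisfy at most $m/K$ more clauses than product states do.

\begin{remark}
The girth hypothesis cannot be omitted. Four clauses on the same three qubits have $\delta=1$ and $\tau=0$, and one can take many disjoint copies. Some degree restriction is also needed, because of the entangled phase at large $k$.
\end{remark}

Theorems \ref{five}, \ref{general} and \ref{hall} all rest on the following criterion, which is proved in Section \ref{prooffour}.

\begin{lemma}\label{four}
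Let $K\ge2$ be an integer. If $\girth(H)>2K$ and
\[
\sum_{i\in V}\max(t_i,4)<4\Big(1-\frac1K\Big)m,
\]
then $H$ is refutable.
\end{lemma}

On a $4$-uniform hypergraph the left side is at least $4m$, so this lemma never applies directly. Theorem \ref{five} is obtained by first branching on a sparse set of qubits, which shortens a positive fraction of the clauses. It is then used, inside a second induction, to prove Theorem \ref{general}.

\section{Proofs}

\subsection{Product solutions: a reminder}

The following result is due to Laumann, L\"auchli, Moessner, Scardicchio and Sondhi \cite{LLMSS}; see also \cite{LMRV}. We recall the standard argument from intersection theory.

\begin{thm}[\cite{LLMSS}]\label{sdr}
If $\delta(H)=0$, every instance on $H$ has a nonzero solution in product form.
\end{thm}

\begin{proof}
Product states are parametrized by $(\mathbb{CP}^1)^V$, whose cohomology ring is $\mathbb Z[h_i:i\in V]/(h_i^2)$. The form $\varphi_a$ is a section of a line bundle with first Chern class $\sum_{i\in\partial a}h_i$. If these sections have no common zero, the top Chern class of the direct sum vanishes, that is, $\prod_a\sum_{i\in\partial a}h_i=0$. But this product has nonnegative coefficients, and a matching of all the clauses contributes a nonzero squarefree monomial.
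\end{proof}

\subsection{Proof of Lemma \ref{elim}}\label{proofbranch}

A choice of forms $\ell_{a,j}$, for all clauses $a$ of $H$ and all $j\in\partial a\setminus\{i\}$, induces a product instance on each branch. A merged clause receives the forms of its two parents, whose supports are disjoint outside $i$. Every product instance on $H_s$ arises in this way.

Since $H_s$ is refutable, the choices for which the induced instance has no nonzero solution form a nonempty Zariski open subset of an affine space. Two such subsets intersect. Fix a choice that works for both $s=0$ and $s=1$.

For a clause $a$ containing $i$, let $A_a$ denote contraction with $\bigotimes_{j\in\partial a\setminus\{i\}}\ell_{a,j}$. For distinct such clauses $a,b$, these contractions act on disjoint sets of qubits. Hence $A_aA_b=A_bA_a$ is defined, and it is the constraint of the merged clause. Write a vector of $(\C^2)^{\otimes V}$ as
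\[
\psi=e_0\otimes u_0+e_1\otimes u_1,\qquad u_0,u_1\in(\C^2)^{\otimes(V\setminus\{i\})},
\]
where $e_0,e_1$ is the standard basis at qubit $i$. A clause that does not contain $i$ annihilates $\psi$ if and only if it annihilates both $u_0$ and $u_1$.

It remains to choose the forms at $i$. Let $\e>0$. For each $s$, give the first clause $a$ of $G_s$, if there is one, the form $e_s^*$. Give the second clause $b$, if there is one, the form $e_s^*+\e e_{1-s}^*$. Their constraints read
\begin{equation}\label{pair}
A_au_s=0,\qquad A_b(u_s+\e u_{1-s})=0 .
\end{equation}
When both clauses are present, apply $A_b$ to the first equation and $A_a$ to the second, and subtract. Dividing by $\e$ gives
\begin{equation}\label{merged}
A_aA_bu_{1-s}=0 ,
\end{equation}
an equation that does not involve $\e$.

Suppose that $H$ is not refutable. Then for every $\e>0$ this instance has a solution of norm one. Along some sequence $\e\to0$, these solutions converge to a unit vector $e_0\otimes u_0+e_1\otimes u_1$. For each $s$, the component $u_s$ of the limit satisfies:
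\begin{itemize}
\item all clauses that do not contain $i$;
\item $A_au_s=0$ for every $a\in G_s$, by passing to the limit in \eqref{pair};
\item the merged constraint of $G_{1-s}$ if that group has two members, by \eqref{merged} for that group.
\end{itemize}
So $u_s$ solves the induced instance on $H_s$, and therefore $u_s=0$. This holds for both values of $s$, which is impossible for a unit vector. \qed

\subsection{Proofs of Lemma \ref{four} and Theorem \ref{hall}}\label{prooffour}

A \emph{descendant} of $H$ is a hypergraph obtained from $H$ by finitely many steps, each of which deletes a clause or passes to a branch as in Definition \ref{branch}. To each clause $a$ of a descendant we attach the set $T(a)$ of clauses of $H$ from which it was made. Initially $T(a)=\{a\}$. Restriction leaves this set unchanged, and merging takes the union. The sets $T(a)$ are pairwise disjoint.

\begin{lemma}\label{girthlemma}
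If $H'$ is a descendant of $H$ and $|T(a)|\le K$ for all its clauses, then $\girth(H')\ge\girth(H)/K$.
\end{lemma}

\begin{proof}
Every qubit of $\partial a$ lies in the support of some member of $T(a)$. By induction on the steps, $T(a)$ is the set of clause vertices of a tree in the incidence graph of $H$. The qubit vertices of this tree are the qubits at which the merges forming $a$ took place. Each eliminated qubit is used for at most one merge. Hence these trees are vertex-disjoint and contain no qubit of $H'$.

Given a cycle of length $\ell$ in $H'$, replace each of its clauses $a$ by the path in the tree of $a$ that connects the two neighbouring qubits of the cycle. The result is a cycle of $H$ of length at most $K\ell$.
\end{proof}

We will keep the sets $T(a)$ small by discarding clauses for which they become large. The cost is accounted for in advance by the weights
\[
w(a)=1-\frac{|T(a)|}{K},\qquad W(H')=\sum_{a}w(a).
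\]
They have the following properties.
\begin{itemize}
\item[(W1)] $W(H)=(1-1/K)m$, and every weight is less than one.
\item[(W2)] Deleting a clause with $|T(a)|\ge K$ does not decrease $W$.
\item[(W3)] Passing to a branch decreases $W$ by at most one.
\end{itemize}
For (W3), note that merging $a$ and $b$ replaces their total weight by $w(a)+w(b)-1$. If no merge occurs, at most one clause is deleted.

\begin{proof}[Proof of Lemma \ref{four}]
Put $N(H')=\sum_i\max(t_i,4)$, where the qubits and degrees are those of $H'$. We prove that every descendant $H'$ with
\begin{equation}\label{inv4}
N(H')<4W(H')
\end{equation}
is refutable. By (W1), this includes $H$ itself. We use induction on the total number of qubits and clauses of $H'$.

If some clause has $|T(a)|\ge K$, delete it. By (W2) this preserves \eqref{inv4}, and the induction hypothesis applies. We may therefore assume that all weights are positive. Lemma \ref{girthlemma} then gives $\girth(H')>2$. There are three cases.

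\emph{There is no qubit.} By \eqref{inv4} there is a clause. It is empty, so $H'$ is refutable.

\emph{Some qubit has degree at most four.} We may branch on it, since $\girth(H')>2$. In each branch, $N$ decreases by at least $4$ and $W$ decreases by at most $1$. Both branches satisfy \eqref{inv4}, so both are refutable, and Lemma \ref{elim} applies.

\emph{There is a qubit, and all degrees are at least five.} Here $N(H')=\sum_a|\partial a|$. Delete a clause for which $|\partial a|/w(a)$ is largest, and call the result $H''$. It still has clauses, and all its degrees are at least four. Thus $N(H'')$ is again the sum of the clause sizes, and by the choice of the deleted clause,
\[
\frac{N(H'')}{W(H'')}\le\frac{N(H')}{W(H')}<4 .
\]
Hence $H''$ is refutable, and so is $H'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hall}]
Deleting the $\delta(H)$ clauses left over by a maximum matching makes $H$ satisfiable, by Theorem \ref{sdr}. This is the upper bound.

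Conversely, suppose that deleting a set $R$ of clauses makes $H$ satisfiable, and let $S$ attain $\delta(H)$. The hypergraph with qubits $\partial S$ and clauses $S\setminus R$ is not refutable. Its degrees are at most four, so Lemma \ref{four} gives $|\partial S|\ge(1-1/K)|S\setminus R|$. Therefore
\[
|S|-|R|\le|S\setminus R|\le|\partial S|+\frac mK ,
\]
that is, $|R|\ge\delta(H)-m/K$.
\end{proof}

\subsection{Proofs of Theorem \ref{five} and Theorem \ref{general}}\label{prooffive}

\begin{proof}[Proof of Theorem \ref{five}]
We may assume that no clause is empty, so that $m\le\Delta n$. Call two qubits adjacent if they lie in a common clause. Let $I$ be a maximal set of qubits at pairwise distance at least three. A ball of radius two contains at most $1+3\Delta+9\Delta^2\le10\Delta^2$ qubits, and hence
\begin{equation}\label{packing}
|I|\ge\frac{n}{10\Delta^2}\ge\frac{m}{10\Delta^3}.
\end{equation}

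Treat the qubits $i\in I$ in turn. Delete all but four of the clauses containing $i$, branch on $i$ with two groups of two clauses, and then delete the merged clause. No clause contains two members of $I$, so these operations do not interfere with one another. By Lemma \ref{elim}, it suffices to show that each of the $2^{|I|}$ outcomes is refutable.

Let $H'$ be an outcome, with $m'\le m$ clauses. At each $i\in I$, two clauses have been restricted and all the others have been deleted. Consequently $\girth(H')\ge\girth(H)$, all clauses of $H'$ have size at most four, and at least $2|I|$ of them have size at most three.

A qubit outside $I$ is adjacent to at most one member of $I$, and shares only one clause with it. It therefore loses at most one clause, and its degree $t_j'$ in $H'$ is at least four. Using \eqref{packing}, we obtain
\[
\sum_j\max(t_j',4)=\sum_jt_j'\le4m'-2|I|\le4m'\Big(1-\frac1{20\Delta^3}\Big).
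\]
Since $m'\ge2|I|>0$, Lemma \ref{four} applies with $K=21\Delta^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We use the weights of Section \ref{prooffour}, with the given $K$. We claim that every descendant $H'$ with
\begin{equation}\label{inv5}
F(H')<W(H')
\end{equation}
is refutable. The proof is again by induction on the total number of qubits and clauses.

Clauses with $|T(a)|\ge K$ can be deleted, by (W2) and the monotonicity of $f$. Isolated qubits can be removed without changing either side of \eqref{inv5}. So assume that there are none of either kind. Lemma \ref{girthlemma} gives $\girth(H')>42\Delta^3$, and all degrees of $H'$ are at most $\Delta$. If there is no qubit, \eqref{inv5} forces an empty clause and we are done. Otherwise one of the following holds.

\emph{Some qubit has degree between one and four.} In each branch at this qubit, $F$ decreases by at least one and $W$ by at most one. We conclude by induction and Lemma \ref{elim}.

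\emph{All degrees are at least five, and some clause has size at least five.} Delete that clause. Since $f(t)-f(t-1)=1/5$ for all $t\ge5$, the total $F$ decreases by at least one. The total $W$ decreases by less than one, so the induction hypothesis applies.

\emph{All degrees are at least five, and all clauses have size at most four.} Then $H'$ is refutable by Theorem \ref{five}.

This proves the claim. Now let $R$ be a set of fewer than $(1-1/K)m-F(H)$ clauses, and let $H'$ be $H$ with $R$ deleted. Then
\[
W(H')\ge\Big(1-\frac1K\Big)m-|R|>F(H)\ge F(H'),
\]
so $H'$ is refutable, and hence unsatisfiable.
\end{proof}

\subsection{Proofs of Theorem \ref{regular} and Theorem \ref{indep}}\label{proofrandom}

Deleting clauses increases neither $\tau$ nor $F$. We may therefore remove short cycles and large degrees before applying Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{regular}]
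Let $t\le4$. Counting incidences gives $4|S|\le t|\partial S|\le4|\partial S|$ for every set $S$ of clauses. Thus $\delta=0$, and Theorem \ref{sdr} applies.

Let $t\ge5$, and choose an integer $K\ge2$ with $t/(4K)<\e$. In the configuration model, the expected number of cycles of any fixed length is $O(1)$. That model is simple with probability bounded away from zero, and conditionally on being simple it is distributed as $R(n,t)$ \cite{CFMR}. By Markov's inequality, with high probability $R(n,t)$ has at most $\log n$ cycles of length at most $42t^3K$. Delete one clause from each of them. Theorem \ref{general}, with $\Delta=t$, gives
\[
\tau(R(n,t))\ge\Big(1-\frac1K\Big)\Big(\frac{tn}4-\log n\Big)-\frac{(t+1)n}5\ge\Big(\frac{t-4}{20}-\e\Big)n
\]
for all large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
By monotonicity it suffices to take $\alpha=4/3$. Put $\lambda=4\alpha=16/3$, and let $n_j$ be the number of qubits of degree $j$ in $G=G(n,\alpha)$. For each fixed $j$, we have $n_j/n\to e^{-\lambda}\lambda^j/j!$ in probability.

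The difference $f(j)-(j+1)/5$ equals $-1/5$, $3/5$, $2/5$, $1/5$ for $j=0,1,2,3$ respectively, and vanishes for $j\ge4$. Since $\sum_it_i=4m$, this gives
\[
F(G)=\frac{4m+n-n_0+3n_1+2n_2+n_3}{5}.
\]
Consequently $(m-F(G))/n$ converges in probability to
\[
\gamma=\frac15\Big[\alpha-1-e^{-\lambda}\Big(\frac{\lambda^3}6+\lambda^2+3\lambda-1\Big)\Big].
\]
At $\lambda=16/3$, the polynomial in parentheses is less than $69$, while $e^{\lambda}>207$. As $69/207=1/3=\alpha-1$, we have $\gamma>0$.

The number of clauses containing a qubit of degree greater than $\Delta$ is at most $4m-\sum_{j\le\Delta}jn_j$. For a large fixed $\Delta\ge5$, this is at most $\gamma n/4$ with high probability. Fix also an integer $K\ge2$ with $\alpha/K\le\gamma/4$. The expected number of cycles of length $\ell$ is at most
\[
m^\ell n^\ell\Big(\frac{12}{n(n-1)}\Big)^{\ell}=O(1).
\]
With high probability, deleting at most $\log n$ further clauses therefore makes the girth larger than $42\Delta^3K$. Theorem \ref{general} now yields, with high probability,
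\[
\tau(G)\ge m-F(G)-\frac{\gamma n}4-\log n-\frac mK\ge\frac{\gamma n}4 .
\]
This proves the theorem with $c=\gamma/4$.
\end{proof}

\end{document}
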